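# Modular subgroups of abelian varieties over finite fields for a positive density of primes

Claude

*Autonomous unpublished manuscript*

## Introduction

Hrushovski's proof [Hr] of the Manin–Mumford conjecture places the torsion points of a semiabelian variety $G$ inside a group which is *modular*, in the sense that subvarieties meet it in finite unions of cosets. Over a finite field $k$ every point of $G(\bar k)$ is torsion, so only part of the torsion can behave in this way. For a set $S$ of primes, let $G_S$ be the group of points whose order has all its prime factors in $S$. Boxall [Bo], extending work of Anderson and Indik [AI] on curves, proved that $G_S$ is modular when $S$ is finite.

Scanlon and Voloch [SV] asked which $S$ can be reached with the difference equations of [CHP]. For the multiplicative group, Artin's conjecture and the expected scarcity of Wieferich primes led them to expect sets of positive density. For simple abelian varieties they found an obstruction already for one prime $\ell$. If the conjugates of the Frobenius over $\mathbf Q_\ell$ generate a group of rank at least two, then the $\ell$-primary torsion satisfies no modular equation in one automorphism. (In rank two this rests on the four exponentials conjecture. That is a case of the $p$-adic Schanuel conjecture, whose proof is announced in [O]. We do not use it.)

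In this paper we prove, unconditionally, that *if $A$ is an abelian variety over a finite field with no supersingular factor, then $A_S$ is modular for a set $S$ of primes of positive density* (Theorem 4). After a finite extension of $k$, one can take for $S$ almost all the primes modulo which the characteristic polynomial of the Frobenius has no root. The density is $1/2$ for an ordinary elliptic curve, and at least $1/2$ whenever this polynomial has the generic Galois group. We know of no earlier example with $S$ of positive density. The method does not give positive density for tori or for supersingular abelian varieties.

We get around the obstruction of [SV] by using several commuting automorphisms, for which we prove a modularity theorem of the kind obtained for one automorphism in [CHP] and [PR]. This recovers Boxall's theorem in full. For infinite $S$ we do not look for an equation satisfied by the whole group. Given a point on a subvariety, we use the Galois group to separate boundedly many of its primary components from the others, and we find an equation for those alone. Artin's conjecture is replaced by an argument of Erdős and Murty [EM]. The hypothesis on Wieferich primes is replaced by a weaker statement, which we prove by a transcendence method.

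## 1. General set up

Throughout, $k$ is a field with $q$ elements and characteristic $p$. We identify $\mathcal G=\mathrm{Gal}(\bar k/k)$ with $\hat{\mathbf Z}=\prod_r\mathbf Z_r$ by sending the Frobenius to $1$. Subvarieties are closed and reduced, may be reducible, and need not be defined over $k$. Densities are natural densities in the set of primes.

Let $G$ be a semiabelian variety over $k$ and $K\supset k$ an algebraically closed field. A subgroup $\Gamma\subset G(K)$ is *modular* if, for every $m$ and every subvariety $X\subset G^m$, the set $X\cap\Gamma^m$ is a finite union of cosets of subgroups of $\Gamma^m$. Equivalently, every irreducible subvariety of $G^m$ in which the points of $\Gamma^m$ are dense is a translate of a semiabelian subvariety. See [Pi] for the model-theoretic meaning of this condition. Subgroups of modular groups are modular, and for $\Gamma\subset G(\bar k)$ the notion does not depend on $K$.

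The *locus* of $x\in G(K)$ over a subfield $L\supset k$ is the smallest subvariety defined over $L$ which contains $x$. We will use the following standard facts, in which $E\subset K$ is algebraically closed.

(F1) The group $G(E)$ is divisible and its torsion subgroup is $G(\bar k)$. Hence $G(K)/G(E)$ is a $\mathbf Q$-vector space. Every reduced algebraic subgroup of $G$ over $E$ is defined over $\bar k$.

(F2) If $L/E$ is finitely generated, then every subgroup of finite rank of $G(L)/G(E)$ is finitely generated. This follows from the Lang–Néron theorem and the freeness of $L^\times/E^\times$.

For a subvariety $X\subset G$, let $X^\circ$ be what remains of $X$ after removing all the translates of nonzero semiabelian subvarieties that it contains. If $\Gamma$ is modular, then $X^\circ\cap\Gamma$ is finite. To go in the other direction we need a theorem of Abramovich [Ab, Theorems 1 and 2].

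(F3) If $X$ is irreducible and has finite stabilizer, then $X^\circ$ is a nonempty open subset of $X$.

## 2. Several commuting automorphisms

Let $\sigma=(\sigma_1,\ldots,\sigma_s)$ be commuting automorphisms of $K$ over $k$. A polynomial $P\in\mathbf Z[T_1,\ldots,T_s]$ gives an endomorphism $P(\sigma)$ of $G(K)$. If $P\equiv1$ modulo a prime $\lambda$, then solutions of $P(\sigma)x=0$ can be divided by $\lambda$ inside the difference field they generate. We will compare this with Kummer theory.

**Theorem 1.** *Suppose that $P\equiv1\pmod\lambda$ for a prime $\lambda\ne p$.*

*(a) Let $E\subset K$ be algebraically closed, with $\sigma_i(E)=E$ for all $i$. If $x\in G(K)$ and $P(\sigma)x\in G(E)$, then the locus of $x$ over $E$ is a translate of a semiabelian subvariety.*

*(b) The group $\ker P(\sigma)$ is modular.*

*Proof:* We begin with (a). Let $Y$ be the locus and $B$ its reduced stabilizer. By (F1), $B$ is defined over an extension $k'/k$ of finite degree, say $m$. Define $P_1$ by
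$$P_1(T_1^m,\ldots,T_s^m)=\prod_{\zeta_1^m=\cdots=\zeta_s^m=1}P(\zeta_1T_1,\ldots,\zeta_sT_s),$$
the $\zeta_i$ being complex roots of unity. The product has integer coefficients, is congruent to $1$ modulo $\lambda$, and is a multiple of $P$ in $\mathbf Z[T_1,\ldots,T_s]$. So we may replace $k,\sigma_i,P,G$ by $k',\sigma_i^m,P_1,G/B$. Then $Y$ has trivial stabilizer and we must show that $x\in G(E)$.

For $h\in\mathbf N^s$ put $x_h=\sigma_1^{h_1}\cdots\sigma_s^{h_s}x$ and $|h|=\sum h_i$. Order $\mathbf N^s$ first by $|h|$ and then lexicographically. Let $L_{<h}$, $L_{\le h}$ and $L_R$ be the perfect closures of the fields generated over $E$ by the $x_{h'}$ with $h'<h$, with $h'\le h$ and with $|h'|\le R$, respectively. Let $V_R\subset G(K)/G(E)$ be the $\mathbf Q$-span of the $x_h$ with $|h|\le R$, and let $\rho(R)=\dim V_R$.

For perfect fields $L\subset L'$, let $c(L'/L)$ be the degree over $L$ of the algebraic closure of $L$ in $L'$. Since $L'$ is regular over that closure, we have $c(L''/L)\le c(L''/L')\,c(L'/L)$ in towers.

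We first show that $c(L_{\le h}/L_{<h})$ is bounded by a constant $C\ge2$. Embed $G$ in a projective space over $k$. Let $\delta(h)\in\mathbf N^2$ consist of the dimension and the degree of the locus of $x_h$ over $L_{<h}$, and order $\mathbf N^2$ lexicographically. The number $c(L_{\le h}/L_{<h})$ counts the geometric components of this locus, so it is at most the degree. When the base field grows, a locus either drops in dimension or becomes a union of some of its geometric components. As $\sigma^g(L_{<h})\subset L_{<h+g}$, we get $\delta(h+g)\le\delta(h)$ for all $g\in\mathbf N^s$. If $\delta$ took infinitely many values, it would be strictly increasing along some infinite sequence in $\mathbf N^s$. This is impossible, because by Dickson's lemma some term of the sequence is coordinatewise at most a later one.

Next, suppose that $x_h$ lies in the span of its predecessors in $G(K)/G(E)$. Then a nonzero multiple of $x_h$ is in $G(L_{<h})$. So each conjugate of $x_h$ over $L_{<h}$ has the form $x_h+t$, where $t$ is torsion and hence lies in $G(E)$. The conjugate has the same locus over $E$ as $x_h$, so $t$ stabilizes $\sigma^h(Y)$, and $t=0$. Therefore $L_{\le h}=L_{<h}$.

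Write $P=1-\lambda Q$ and take $e\ge\max(1,\deg Q)$. Adjoining the $x_h$ in order, we obtain
$$c(L_{R+e}/L_R)\le C^{\rho(R+e)-\rho(R)}.\tag{1}$$

We now bound the left side from below. Let $\Lambda$ be the intersection of $V_R$ with $G(L_R)/G(E)$. Every point of $G(L_R)$, multiplied by a suitable power of $p$, is rational over $E(x_h:|h|\le R)$. By (F2), $\Lambda[1/p]$ is a free $\mathbf Z[1/p]$-module of rank $\rho(R)$. So $\Lambda/\lambda\Lambda$ has order $\lambda^{\rho(R)}$.

Let $z\in G(L_R)$ represent an element of $\Lambda$. As $P(\sigma)$ kills $V_R$, we have $z-\lambda Q(\sigma)z\in G(E)$. As $G(E)$ is divisible, $z=\lambda z'$ for some $z'\in G(L_{R+e})$. The points $z'$ generate a Galois extension of $L_R$ inside $L_{R+e}$, with group $\Delta$ say. The Kummer map $z\mapsto(\tau\mapsto\tau z'-z')$ embeds $\Lambda/\lambda\Lambda$ in $\mathrm{Hom}(\Delta,G[\lambda])$, since a point $z'$ fixed by $\Delta$ again represents an element of $\Lambda$. Hence
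$$\lambda^{\rho(R)}\le|\Delta|^{2\dim G}\le c(L_{R+e}/L_R)^{2\dim G}.\tag{2}$$
By (1) and (2), $\rho(R+e)\ge(1+\epsilon)\rho(R)$ for all $R$, with a fixed $\epsilon>0$. But $\rho(R)\le(R+1)^s$. Therefore $\rho(0)=0$, which proves (a).

For (b), let $Y\subset G^m$ be irreducible and suppose that the solutions of $P(\sigma)x=0$ are dense in $Y$. A suitable ultrapower of $(K,\sigma)$ contains a solution whose locus over $K$ is $Y$. Apply (a) there, to $G^m$ and $E=K$. $\diamondsuit$

With several automorphisms, the obstruction found in [SV] disappears.

**Theorem 2.** *Let $S$ be a finite set of primes and $\lambda$ a prime not in $S\cup\{p\}$. There exist $\sigma_1,\ldots,\sigma_s\in\mathcal G$ and $P\equiv1\pmod\lambda$ such that $G_S\subset\ker P(\sigma)$. In particular, $G_S$ is modular.*

*Proof:* We can multiply polynomials in separate variables, so it is enough to treat $S=\{\ell\}$. We may assume that the Tate module $T_\ell G=\varprojlim G(\bar k)[\ell^n]$ is not zero. Let $\gamma$ be a positive power of the Frobenius acting on $T_\ell G$, with $\gamma\equiv1\pmod{\ell^2}$. The operators $\gamma^a$, for $a\in\mathbf Z_\ell$, all come from $\mathcal G$. The operator $\log\gamma$ is invertible in $V=\mathbf Q_\ell[\gamma]$, since $G$ has only finitely many points over a finite field.

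Let $b=\dim V$. The map $(a_0,\ldots,a_{b-1})\mapsto\sum\gamma^{a_i}$ from $\mathbf Z_\ell^b$ to $V$ has bijective differential at $(0,1,\ldots,b-1)$. So the additive group generated by the $\gamma^a$ is open in $V$, and hence closed. It contains $1$, so it contains $\mathbf Z_\ell$. Thus $1/\lambda=\sum\pm\sigma_i$ on $T_\ell G$ for some $\sigma_i\in\mathcal G$, and we take $P=1-\lambda\sum\pm T_i$. $\diamondsuit$

## 3. Wieferich primes

To bound the polynomial in Theorem 2 independently of $\ell$, we must control the power of $\ell$ dividing numbers like $\beta^{\ell-1}-1$. We use an auxiliary polynomial in the manner of Gelfond and Baker, written in Feldman's binomial basis. The extrapolation is done at many primes at once. Congruences at many primes are also set against the product formula in [Ma], by means of a determinant.

**Lemma 1.** *Let $\beta$ be a nonzero integer of a number field $\Omega$, not a root of unity. Let $W_w$ be the set of primes $\ell$ such that $\beta^{\ell-1}\equiv1\pmod{\mathfrak L^w}$ for some prime $\mathfrak L$ of $\Omega$ above $\ell$. Then the upper density of $W_w$ tends to $0$ as $w\to\infty$.*

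*Proof:* Let $d=[\Omega:\mathbf Q]$. The constants $c_i$ will depend only on $\Omega$ and $\beta$. Take an integer $J\ge80d^2$ and put
$$I=10dJ,\qquad L=J^2,\qquad T=J^3,\qquad N=40d^2J^3,\qquad w=JT.$$
Let $y$ be an integer, large in terms of $J$ and $\Omega$. Let $W=W_w\cap(y/2,y]$ and $\nu=\mathrm{lcm}(1,\ldots,y)\le3^y$. We will show that
$$\sum_{\ell\in W}\log\ell\le c_0\,y\,\frac{\log J}{J}.\tag{3}$$
The lemma follows on letting $y$ run through the powers of $2$.

Consider a polynomial
$$\Phi(Z,Y)=\sum_{0\le a<N}\ \sum_{0\le b<y}\ \sum_{0\le h<L}\phi_{abh}\binom Zy^a\binom Zb\,Y^h,\qquad\phi_{abh}\in\mathbf Z.$$
The $NLy$ polynomials in this sum are linearly independent. Write $\Phi^{[s]}=\frac1{s!}\,\partial^s\Phi/\partial Z^s$ and put
$$\xi(n,j,s)=\nu^s\,\Phi^{[s]}(n+j,\beta^n)\qquad\text{for }\ 0\le j<I,\quad jy\le n<2Iy,\quad0\le s<T.$$

For $z\in\mathbf Z$ and $b\le y$ we have $\binom{z+\nu U}b\in\mathbf Z[U]$. Indeed, each prime power $r^a\le y$ divides at least $\lfloor b/r^a\rfloor$ of the factors $z-i+\nu U$ with $0\le i<b$. So each $\xi$ is a linear form in the $\phi_{abh}$ whose coefficients are integers of $\Omega$. For $|Z|\le3Iy$ and $b\le y$ we have $|\binom Zb|\le(4Iy)^y/y!\le(11I)^y$. By Cauchy's inequality, the conjugates of the coefficients have absolute value at most
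$$3^{Ty}(11I)^{Ny}c_1^{ILy}\le\exp(c_2J^3y\log J).$$

The conditions $\xi(n,j,s)=0$ for $j<J$ amount to at most $2dJITy=NLy/2$ linear equations over $\mathbf Z$. By Siegel's lemma they have a solution $\Phi\ne0$ for which all conjugates of all the $\xi(n,j,s)$, with $j<I$, have absolute value at most $\exp(c_3J^3y\log J)$.

Suppose that (3) fails for $c_0=2dc_3$. We show by induction on $j$ that every $\xi(n,j,s)$ vanishes. Let $j\ge J$. Take $\ell\in W$ and a prime $\mathfrak L$ as in the statement, which is unramified because $y$ is large. Since $y<2\ell$, the polynomial $\ell^N\Phi$ has $\ell$-integral coefficients. So in
$$\psi(U)=\ell^N\Phi(n+j+\ell U,\beta^n)$$
the coefficient of $U^i$ is divisible by $\ell^i$, and $\psi$ has degree less than $w$ modulo $\mathfrak L^w$.

For $1\le i\le J$ put $n'=n-i(\ell-1)$ and $j'=j-i$. Then
$$n'\ge j'y,\qquad n'+j'=n+j-i\ell,\qquad\beta^{n'}\equiv\beta^n\pmod{\mathfrak L^w}.$$
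The induction hypothesis shows that $(U+i)^T$ divides $\psi$ modulo $\mathfrak L^w$. These $J$ monic polynomials are pairwise comaximal, as $J<\ell$, and their product has degree $w$. Hence $\psi\equiv0\pmod{\mathfrak L^w}$.

From the coefficient of $U^s$ we see that $\mathfrak L^{w-N}$ divides $\xi(n,j,s)$. This holds for every $\ell\in W$, and $w-N\ge J^4/2$. The norm of $\xi(n,j,s)$ is therefore divisible by an integer greater than $\exp(dc_3J^3y\log J)$, so it is zero. This completes the induction.

It remains to see that $\Phi$ cannot vanish so often. Write $\Phi=\sum_{i=1}^rA_i(Z)B_i(Y)$, where $1\le r\le L$, the $A_i$ are linearly independent and the $B_i$ are nonzero of distinct degrees. Let $r'=\min(r,I)$. The polynomial
$$\det\big(B_i(\beta^{-j}Y)\big)_{1\le i\le r',\ 0\le j<r'}$$
has degree less than $L^2$. It is not zero, since its leading coefficient is a nonzero multiple of the Vandermonde determinant of the distinct numbers $\beta^{-\deg B_i}$.

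So, for all but $L^2$ of the integers $z$ with $Iy+I\le z<2Iy$, the $r'$ polynomials $\Phi(Z,\beta^{z-j})$ with $0\le j<r'$ are linearly independent. They lie in the span of the $A_i$, and each vanishes to order at least $T$ at $Z=z$. Thus the Wronskian of the $A_i$ vanishes at $z$ to order at least $r'(T-L)$. This Wronskian is nonzero and has degree at most $rNy$. As $r/r'\le L/I$, we get
$$(Iy-I-L^2)\,I\,(T-L)\le NLy=\tfrac25I^2Ty.$$
Since $T-L\ge T/2$, this is false for large $y$. $\diamondsuit$

## 4. The Frobenius modulo primes

From now on $A$ is a nonzero abelian variety over $k$ and $F$ is its Frobenius endomorphism. Let $f$ be the minimal polynomial of $F$, let $\Omega$ be its splitting field, and let $d=[\Omega:\mathbf Q]$. The roots of $f$ are simple and have absolute value $\sqrt q$.

After a finite extension of $k$, we may and do assume that *no quotient of two distinct roots of $f$ is a root of unity*. Then $\mathbf Q[F^j]=\mathbf Q[F]$ for all $j\ge1$. Hence all endomorphisms of $A$, and all abelian subvarieties of its powers, are defined over $k$.

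Put $\mathcal O=\mathbf Z[F]$. Its maximal ideals $\mathfrak l$ above a prime $\ell$ correspond to the irreducible factors of $f$ modulo $\ell$. The *degree* of $\mathfrak l$ is $[\mathcal O/\mathfrak l:\mathbf F_\ell]$.

Suppose that $\ell\nmid2p\,\mathrm{disc}(f)$. Then the completion $\mathcal O_{\mathfrak l}$ is the ring of integers of an unramified extension of $\mathbf Q_\ell$ of degree dividing $d$. The group $\mathcal G$ acts on $\mathfrak l$-primary torsion through the character $\chi_{\mathfrak l}:\mathcal G\to\mathcal O_{\mathfrak l}^\times$ which sends $1$ to $F$. Let $m(\mathfrak l)$ be the order of $F$ modulo $\mathfrak l$, a divisor of $\ell^d-1$. Let $w(\mathfrak l)$ be the valuation of $F^{m(\mathfrak l)}-1$.

We call such an ideal *$n$-good* if $w(\mathfrak l)\le n$ and the part of $m(\mathfrak l)$ composed of primes greater than $\ell^{1/n}$ exceeds $\ell$. An $n$-good ideal is also $(n+1)$-good, and it has degree at least two.

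**Lemma 2.** *Consider the primes lying under some ideal of degree at least two which is not $n$-good. Their upper density tends to $0$ as $n\to\infty$.*

*Proof:* Let $\ell\nmid2p\,\mathrm{disc}(f)$, and let $\mathfrak L$ be a prime of $\Omega$ above $\ell$, with Frobenius element $\varphi$. For $\mathfrak l$ above $\ell$ there is an embedding of $\mathcal O_{\mathfrak l}$ in $\Omega_{\mathfrak L}$, and it sends $F$ to a root $\pi$ of $f$. Suppose that $\mathfrak l$ has degree at least two, so that $\varphi\pi\ne\pi$. Put $m=m(\mathfrak l)$ and
$$\alpha=\varphi(\pi)/\pi,\qquad\beta=\prod_{i=0}^{d-1}\varphi^i(\pi).$$
These numbers belong to a finite set independent of $\ell$. Neither is a root of unity, by our assumption on $k$ and because $|\beta|=q^{d/2}$.

Modulo $\mathfrak L$ we have $\alpha\equiv\pi^{\ell-1}$, so the order of $\alpha$ is $m/\gcd(m,\ell-1)$. The residue of $\beta$ is a power of that of $\pi$ and lies in $\mathbf F_\ell$, so its order divides $\gcd(m,\ell-1)$. Thus
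$$m\ge\mathrm{ord}(\alpha)\,\mathrm{ord}(\beta).\tag{4}$$

Let $w=w(\mathfrak l)$. Since $\varphi$ preserves $\mathfrak L$, we have $\beta^m\equiv1\pmod{\mathfrak L^w}$. The order of $\beta^{\ell-1}$ modulo $\mathfrak L^w$ is then both a divisor of $m$ and a power of $\ell$, so $\beta^{\ell-1}\equiv1\pmod{\mathfrak L^w}$. By Lemma 1, the condition $w(\mathfrak l)\le n$ therefore excludes a set of primes whose upper density tends to $0$.

For the other condition, fix $\eta>0$ and consider the primes $\ell\le y$, with $y$ large. By [Fo, Theorems 1 and 6] (see also [EM]), there is $\theta\in(0,1/4)$, depending only on $\eta$, such that $\ell-1$ has a divisor in $(y^{1/2-\theta},y^{1/2+\theta}]$ for at most $\eta y/\log y$ of these primes.

A nonzero algebraic number $\gamma$ which is not a root of unity has order at most $Z$ modulo only $O(Z^2)$ primes, as one sees from the height of $\prod_{j\le Z}(\gamma^j-1)$. So both orders in (4) exceed $y^{1/2-\theta/3}$, except for $o(y/\log y)$ primes $\ell$. As $\mathrm{ord}(\beta)$ divides $\ell-1$, outside the two exceptional sets it exceeds $y^{1/2+\theta}$. Then
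$$m>y^{1+2\theta/3}.\tag{5}$$

Finally, let $0<\delta<1/8$, and let $b(\ell)$ be the part of $\ell^d-1$ composed of primes $r\le y^\delta$. The congruence $z^d\equiv1$ has at most $2d$ solutions modulo any prime power. If $b(\ell)$ is divisible by a prime power $r^a>y^{1/2}$, then it is divisible by the largest power of $r$ not exceeding $y^{1/2}$, which is at least $y^{3/8}$. This happens for $O(y^{3/4})$ primes $\ell\le y$. Summing over the others, the Brun–Titchmarsh inequality gives
$$\sum_\ell\log b(\ell)\ll\frac y{\log y}\sum_{r\le y^\delta}\ \sum_{a\ge1}\frac{\log r}{r^a}\ll\delta y,$$
with constants depending only on $d$. If $\delta$ is small in terms of $\eta\theta$, it follows that $b(\ell)\le y^{\theta/3}$ with at most $\eta y/\log y$ exceptions. Together with (5), this shows that the part of $m$ composed of primes greater than $y^\delta$ exceeds $y$. So for $n\ge1/\delta$ the second condition excludes a set of upper density at most $2\eta$. $\diamondsuit$

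At good ideals there is a uniform version of Theorem 2. The first half of its proof is the sum-product argument of Glibichuk and Konyagin [GK].

**Lemma 3.** *Fix $n$ and a prime $\lambda$. There is an integer $s$ such that, for every $n$-good ideal $\mathfrak l$ not above $\lambda$, the element $1/\lambda$ of $\mathcal O_{\mathfrak l}$ is a sum of at most $s$ elements of $\pm\chi_{\mathfrak l}(\mathcal G)$.*

*Proof:* Let $\mathbf F=\mathcal O/\mathfrak l$ and let $H\subset\mathbf F^\times$ be generated by $F$. Then $H$ generates $\mathbf F$ additively, and $|H|>\ell\ge|\mathbf F|^{1/d}$. Let $\Sigma_j$ be the set of sums of at most $j$ elements of $\pm H$. We claim that
$$|\Sigma_{6j^2}|\ge\tfrac12\min(|\Sigma_j|^2,|\mathbf F|).\tag{6}$$
Write $\Sigma=\Sigma_j$, and let $D$ be the set of quotients $u/v$ with $u,v\in\Sigma-\Sigma$ and $v\ne0$. It contains $0$ and is stable under multiplication by $H$.

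If $D\ne\mathbf F$, then $D$ is not stable under addition of $1$, since otherwise it would be stable under addition of every element of $H$. So some $\xi=1+u/v$ lies outside $D$, and $|\Sigma+\xi\Sigma|=|\Sigma|^2$.

If $D=\mathbf F$, then by averaging there is $\xi=u/v$ for which $a+\xi b=a'+\xi b'$ has at most $|\Sigma|^2+|\Sigma|^4/|\mathbf F|$ solutions in $\Sigma$. By Cauchy–Schwarz, $|\Sigma+\xi\Sigma|$ is at least the right side of (6).

In both cases $v(\Sigma+\xi\Sigma)\subset\Sigma_{6j^2}$, which proves (6). Iterating it, and recalling that $|\mathbf F|$ is odd, we find $j$ bounded in terms of $d$ with $|\Sigma_j|>|\mathbf F|/2$. Then $\Sigma_{2j}=\mathbf F$.

So there is a sum $a$ of boundedly many elements of $\pm\chi_{\mathfrak l}(\mathcal G)$ with $1-\lambda a\in\ell\mathcal O_{\mathfrak l}$. We have $(1-\lambda a)^n=1-\lambda a'$ for another such sum $a'$. Hence $1/\lambda-a'\in\ell^w\mathcal O_{\mathfrak l}$, where $w=w(\mathfrak l)\le n$.

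Let $\gamma=F^{m(\mathfrak l)}$ and let $e$ be the degree of $\mathfrak l$. Since $\ell$ is odd, $\ell^{-w}\log\gamma$ is a unit, and the map
$$\mathbf Z_\ell^e\to\mathcal O_{\mathfrak l},\qquad(a_i)\mapsto\ell^{-w}\sum_{i=0}^{e-1}F^i(\gamma^{a_i}-1)$$
is given by a convergent power series with integral coefficients. Modulo $\ell$ this series is the linear isomorphism $(a_i)\mapsto(\ell^{-w}\log\gamma)\sum a_iF^i$. By Hensel's lemma the map is onto. Thus $1/\lambda-a'$ is a sum of $2e$ elements of $\pm\chi_{\mathfrak l}(\mathcal G)$. $\diamondsuit$

## 5. Abelian varieties

Let $G$ be the quotient of a power of $A$ by an abelian subvariety. Then $G(\bar k)$ is a torsion $\mathcal O$-module, so each point $x$ is the sum of its primary components $x_{\mathfrak l}$. For a set $\mathcal S$ of maximal ideals, let $G_{\mathcal S}$ be the group of points with $x_{\mathfrak l}=0$ for all $\mathfrak l\notin\mathcal S$. Let $\mathcal S_n$ consist of the $n$-good ideals together with all the ideals above primes $\ell\le n$.

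**Lemma 4.** *For every $n$ and every subvariety $X\subset G$ over $\bar k$, the set $X^\circ\cap G_{\mathcal S_n}$ is finite.*

*Proof:* By Theorem 2, it is enough to bound the primes dividing the orders of the points in this set. Fix a prime $\lambda\ne p$. Let $x$ be such a point and let $\ell$ be the largest prime dividing its order. Suppose that $\ell$ is large. Choose $\mathfrak l$ above $\ell$ with $x_{\mathfrak l}\ne0$. This ideal is $n$-good.

We first decompose $x$. Write the part of $m(\mathfrak l)$ composed of primes greater than $\ell^{1/n}$ as
$$\mu=r_1^{a_1}\cdots r_t^{a_t}.$$
Then $\mu>\ell$ and $1\le t\le nd$. Let $H_i=r_i^{a_i-1}\mathbf Z_{r_i}\subset\mathcal G$. The image of $H_i$ in $(\mathcal O/\mathfrak l)^\times$ has order $r_i$.

Let $\mathcal T$ be the set of $n$-good ideals $\mathfrak l'$, above primes $\ell'\le\ell$, such that $\chi_{\mathfrak l'}$ is nontrivial on every $H_i$. It contains $\mathfrak l$. The image of $\chi_{\mathfrak l'}$ is the product of a cyclic group of order $m(\mathfrak l')$ and a pro-$\ell'$ group. So if $\mathfrak l'\in\mathcal T$, then either $\ell'$ is one of the $r_i$, or $\mu$ divides $m(\mathfrak l')$. In the second case $\ell'^d\equiv1\pmod\mu$. This congruence has at most $d^t$ solutions, and $\ell'$ is determined by its class because $\ell'\le\ell<\mu$. Hence
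$$|\mathcal T|\le(t+d^t)\deg f.\tag{7}$$
In both cases $\ell'>\ell^{1/(nd)}$, so $\ell'\ne\lambda$.

For a prime $\ell'\le n$, the group $\mathcal G$ acts on the $\ell'$-primary torsion through a group with an open pro-$\ell'$ subgroup. So all the $H_i$ act trivially there once $\ell$ is large. Thus every component of $x$ outside $\mathcal T$ is fixed by some $H_i$, and we can write
$$x=u+v_1+\cdots+v_t,\qquad u=\sum_{\mathfrak l'\in\mathcal T}x_{\mathfrak l'},\qquad v_i\text{ fixed by }H_i.\tag{8}$$
Lemma 3 gives, for each $\mathfrak l'\in\mathcal T$, an operator $1-\lambda\sum\pm\sigma_j$ with boundedly many terms which kills $x_{\mathfrak l'}$. Multiplying these, we get $P(\sigma)u=0$, where $\sigma$ is a tuple from $\mathcal G$ and $P\equiv1\pmod\lambda$. By (7), $P$ belongs to a finite set of polynomials which does not depend on $x$.

Now suppose that there is a sequence of such points with $\ell\to\infty$. We may assume that $t$ and $P$ are constant along it. Take ultraproducts with respect to a nonprincipal ultrafilter, keeping the same letters for the limits of $x,u,v_i,\sigma$. We get an algebraically closed field $K\supset\bar k$, an abelian group $\mathcal G^*$ of automorphisms of $K$ over $k$, and subgroups $H_i^*$. In $G(K)$ we have $x=u+\sum v_i$ and $P(\sigma)u=0$, and $v_i$ is fixed by $H_i^*$.

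Let $E\subset K$ be the algebraic closure of the field generated over $k$ by the images of $v_1,\ldots,v_t$ under the group generated by $\sigma$. Then $P(\sigma)x\in G(E)$. By Theorem 1, the locus of $x$ over $E$ is a translate of an abelian subvariety $B$, so $x+B\subset X$. The condition $z+B\subset X$ on a point $z$ is closed and defined over $\bar k$, so it holds for almost all points of our sequence. These lie in $X^\circ$, so $B=0$.

Therefore $x$, and with it $u$, lies in $G(E)$. So $u$ is algebraic over $k(z_1,\ldots,z_t)$, where $z_i$ is a finite tuple of images of $v_i$. Since $\mathcal G^*$ is abelian, $z_i$ is fixed by $H_i^*$.

We will see that $u$ has too many independent conjugates for this to hold. Let $\mathbf F^*$ be the ultraproduct of the fields $\mathcal O/\mathfrak l$, which is a field of characteristic zero. The $\chi_{\mathfrak l}$ induce a character $\chi$ of $\mathcal G^*$ with values in $\mathbf F^*$. As $r_i\to\infty$, each $\chi(H_i^*)$ is uncountable. Given $M$, we can therefore choose $g_{ij}\in H_i^*$, for $1\le i\le t$ and $1\le j\le M$, such that the $\chi(g_{ij})$ are algebraically independent over $\mathbf Q$. For $\mathbf j\in\{1,\ldots,M\}^t$ put $g_{\mathbf j}=g_{1j_1}\cdots g_{tj_t}$, and let
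$$U=(g_{\mathbf j}u)_{\mathbf j}\in G^{M^t}(K).$$
We have $P(\sigma)U=0$. By Theorem 1, the locus of $U$ over $\bar k$ is a translate of an abelian subvariety $B'$ by a torsion point.

The point $g_{\mathbf j}u$ is algebraic over $k(g_{\mathbf j}z_1,\ldots,g_{\mathbf j}z_t)$, and $g_{\mathbf j}z_i$ does not depend on $j_i$. Hence
$$\dim B'\le cM^{t-1},\qquad c=\sum_i\mathrm{trdeg}_k\,k(z_i).\tag{9}$$

On the other hand, the $M^t$ coordinate projections $B'\to G$ are linearly independent over $\mathbf Z$. Indeed, a relation among them would give, after multiplying by the order of the torsion point, a nontrivial relation $\sum c_{\mathbf j}g_{\mathbf j}u=0$ with $c_{\mathbf j}\in\mathbf Z$. This holds at almost every term of the sequence. There $u_{\mathfrak l}=x_{\mathfrak l}\ne0$, so the element of $\mathcal O_{\mathfrak l}$ by which $\sum c_{\mathbf j}g_{\mathbf j}$ acts is not a unit. In the limit we get
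$$\sum_{\mathbf j}c_{\mathbf j}\,\chi(g_{1j_1})\cdots\chi(g_{tj_t})=0,$$
contrary to the choice of the $g_{ij}$.

The rank of $\mathrm{Hom}(B',G)$ is at most $4\dim B'\dim G$. With (9) this gives $M^t\le4cM^{t-1}\dim G$, which is false for large $M$. $\diamondsuit$

**Theorem 3.** *There is a set $\mathcal S$ of maximal ideals of $\mathcal O$ of degree at least two, containing all such ideals except for some above a set of primes of density zero, such that $A_{\mathcal S\cup\mathcal F}$ is modular for every finite set $\mathcal F$ of maximal ideals.*

*Proof:* There are countably many pairs $(G,X)$ as in Lemma 4. List them as $(G_i,X_i)$, $i\ge1$. By the lemma, we can choose integers $y_1<y_2<\cdots$ such that, for $i\le n$, the orders of the points of $X_i^\circ\cap(G_i)_{\mathcal S_n}$ have all their prime factors less than $y_n$. Let $\mathcal S$ consist, for each $n$, of the $n$-good ideals above the primes in $[y_n,y_{n+1})$. Then $\mathcal S$ contains every $n$-good ideal above a prime $\ell\ge y_n$. The assertion about density follows from Lemma 2.

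We claim that $X_i^\circ\cap(G_i)_{\mathcal S\cup\mathcal F}$ is finite. Take $n_0\ge i$ larger than the primes under $\mathcal F$. Let $x$ be a nonzero point of this set, and let $\ell$ be the largest prime dividing its order. If $y_n\le\ell<y_{n+1}$ with $n\ge n_0$, then $x\in(G_i)_{\mathcal S_n}$, which contradicts the choice of $y_n$. So $\ell<y_{n_0}$. Then $x$ lies in the finite set $X_i^\circ\cap(G_i)_{\mathcal S_{n_0}}$.

Now let $Y\subset A^m$ be an irreducible subvariety in which the points of $(A_{\mathcal S\cup\mathcal F})^m$ are dense. Let $B$ be the identity component of its reduced stabilizer, and put $G=A^m/B$ and $X=Y/B$. The quotient map is $\mathcal O$-linear, so the points of $G_{\mathcal S\cup\mathcal F}$ are dense in $X$. By (F3) they are dense in $X^\circ$, which is nonempty and open. By the claim $X$ is a point, so $Y$ is a translate of $B$. $\diamondsuit$

**Theorem 4.** *Let $A$ be an abelian variety over a finite field, with no supersingular isogeny factor over $\bar k$. There is a set $S$ of primes of positive density such that, for every $m$ and every subvariety $X\subset A^m$, the set $X\cap(A_S)^m$ is a finite union of cosets of subgroups. The same holds after adding finitely many primes to $S$. With $k$ as in Section 4, one can take for $S$ the primes modulo which $f$ has no root, with a set of density zero removed.*

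*Proof:* Let $S$ be the set of primes $\ell$ such that all ideals above $\ell$ are in $\mathcal S$. By Theorem 3, it remains only to check that the density of $S$ is positive. By Chebotarev's theorem, it is the proportion of elements of $\mathrm{Gal}(\Omega/\mathbf Q)$ which fix no root of $f$. Complex conjugation is such an element, since a real root would be $\pm\sqrt q$ and would belong to a supersingular factor. $\diamondsuit$

Suppose that $A$ is geometrically simple of dimension $g$ and not supersingular. Then the Galois group permutes the roots of $f$ transitively, and the density is at least $1/(2g)$ by [CC]. If the Galois group is the full group of signed permutations of $g$ letters, inclusion–exclusion shows that the density is $\sum_{i=0}^g(-1/2)^i/i!$. This equals $1/2$ for $g=1$, is never smaller, and tends to $e^{-1/2}=0.606\ldots$.

The restriction to ideals of degree at least two comes from (7), where we needed $\mu>\ell$. For an ideal of degree one, $m(\mathfrak l)$ divides $\ell-1$. For tori and supersingular abelian varieties all ideals have degree one once $k$ is large enough, and we do not know whether sets of positive density exist in those cases.

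## 6. Abelian covers of ordinary curves

Every abelian étale cover of the generic curve in characteristic $p$ is ordinary [Zh]. Theorem 4 gives a statement of this kind for curves over $\bar k$.

**Theorem 5.** *Let $C$ be a smooth projective ordinary curve of genus $g\ge2$ over $\bar k$, with simple Jacobian. There is a set $S$ of primes, of density at least $1/(2g)$, such that every connected abelian étale cover of $C$ whose degree has all its prime factors in $S$ is ordinary.*

*Proof:* Let $A$ be the Jacobian of the Frobenius twist $C_1$ of $C$. It is simple and ordinary. Let $\mathcal B$ be the sheaf of locally exact differentials, viewed as a vector bundle on $C_1$. Raynaud [Ra] proved that the set $\Theta$ of those $\mathcal L\in A$ with $H^0(C_1,\mathcal B\otimes\mathcal L)\ne0$ is a divisor. A connected abelian étale cover of degree prime to $p$ corresponds to a subgroup of $A(\bar k)$ whose order is that degree. By the projection formula, the cover is ordinary exactly when this subgroup misses $\Theta$. In particular, $0\notin\Theta$.

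Take $S$ as in Theorem 4. Since $A$ is simple, $\Theta$ contains no infinite coset, so $\Theta\cap A_S$ is finite. Remove from $S$ the prime $p$ and the finitely many primes dividing the orders of the points of this intersection. Then $\Theta\cap A_S$ is empty. $\diamondsuit$

## References

[Ab] D. Abramovich, *Subvarieties of semiabelian varieties*, Compositio Math. **90** (1994), 37–52.

[AI] G. W. Anderson and R. Indik, *On primes of degree one in function fields*, Proc. Amer. Math. Soc. **94** (1985), 31–32.

[Bo] J. Boxall, *Sous-variétés algébriques de variétés semi-abéliennes sur un corps fini*, Number Theory (Paris, 1992–1993), LMS Lecture Note Ser. 215, Cambridge Univ. Press, 1995, 69–80.

[CC] P. J. Cameron and A. M. Cohen, *On the number of fixed point free elements in a permutation group*, Discrete Math. **106/107** (1992), 135–138.

[CHP] Z. Chatzidakis, E. Hrushovski and Y. Peterzil, *Model theory of difference fields, II: Periodic ideals and the trichotomy in all characteristics*, Proc. London Math. Soc. **85** (2002), 257–311.

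[EM] P. Erdős and M. R. Murty, *On the order of $a$ (mod $p$)*, CRM Proc. Lecture Notes 19, Amer. Math. Soc., 1999, 87–97.

[Fo] K. Ford, *The distribution of integers with a divisor in a given interval*, Ann. of Math. **168** (2008), 367–433.

[GK] A. A. Glibichuk and S. V. Konyagin, *Additive properties of product sets in fields of prime order*, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 279–286.

[Hr] E. Hrushovski, *The Manin–Mumford conjecture and the model theory of difference fields*, Ann. Pure Appl. Logic **112** (2001), 43–115.

[Ma] T. Matsusaka, *One of the numbers $Z_{\mathcal A}(3)$ and $Z_{\mathcal A}(5)$ is non-zero*, arXiv:2611.36287, 2026.

[O] OpenAI, *The $p$-adic Schanuel conjecture*, preprint, December 2026.

[Pi] A. Pillay, *The model-theoretic content of Lang's conjecture*, Model Theory and Algebraic Geometry, Lecture Notes in Math. 1696, Springer, 1998, 101–106.

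[PR] R. Pink and D. Roessler, *On $\psi$-invariant subvarieties of semiabelian varieties and the Manin–Mumford conjecture*, J. Algebraic Geom. **13** (2004), 771–798.

[Ra] M. Raynaud, *Sections des fibrés vectoriels sur une courbe*, Bull. Soc. Math. France **110** (1982), 103–125.

[SV] T. Scanlon and J. F. Voloch, *Difference subgroups of commutative algebraic groups over finite fields*, arXiv:math/9809188, 1998.

[Zh] B. Zhang, *Revêtements étales abéliens de courbes génériques et ordinarité*, Ann. Fac. Sci. Toulouse Math. (6) **1** (1992), 133–138.
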